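# Existence of Markov equilibria in nonzero-sum stochastic impulse games on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two players control a one-dimensional diffusion by impulses with fixed and proportional costs. One pushes it up and the other pushes it down. We prove that a Markov perfect equilibrium in randomised strategies exists for arbitrary bounded continuous running payoffs, provided each impulse costs the mover more than it pays her opponent. Pure Markov equilibria need not exist. For single-peaked net payoffs and small fixed gains, we prove that the associated system of quasi-variational inequalities has a solution, which gives a pure threshold equilibrium. No symmetry is assumed.

## 1. Introduction

**Previous results.** Aïd, Basei, Callegaro, Campi and Vargiolu [1] introduced general nonzero-sum stochastic impulse games. They proved that a regular solution of a system of quasi-variational inequalities (QVIs) yields a Nash equilibrium. They solved this system for Brownian motion with symmetric linear payoffs, and treated asymmetric examples numerically.

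Later work gives further verification theorems with semi-explicit examples [3, 9], a viscosity characterisation of equilibrium payoffs [2], mixed equilibria in a specific investment model [11], and numerical methods [13]. To our knowledge there is no general existence theorem. Zabaljauregui [13] writes that "it is not possible to know whether the system of QVIs has a solution … unless one can explicitly solve it."

More is known in two neighbouring settings. Zero-sum impulse games have a value under standard assumptions [6]. Stopping games for linear diffusions have randomised Markov equilibria when both players prefer to move second, by Décamps, Gensbittel and Mariotti [8] and Christensen and Schultz [5]. Without such an ordering, exact Markov equilibria of stopping games can fail to exist [4].

The stopping results do not apply to impulse games. The reward for a move depends on the unknown equilibrium, and it is discontinuous wherever the opponent's target changes. Either player may also prefer to move first.

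**New results.** For one-dimensional games with opposed impulse directions we prove three things.

- A Markov equilibrium exists without any shape assumption on the bounded payoffs (Theorem 1).
- The QVI system is solvable, and a pure threshold equilibrium exists, for a class of asymmetric games with unbounded payoffs (Theorem 2).
- Theorem 1 is false for pure strategies (Theorem 3).

We do not treat higher dimensions or players who can push in both directions.

**Method.** Martyr and Moriarty [12] solve stopping games by replacing each player with one or more agents. Each agent controls one number and is judged by the slope of a secant. A fixed point theorem solves the resulting deterministic game, and concavity then gives optimality against all deviations.

Theorem 2 adapts this idea, using four agents, a secant condition and the shared constraint of [12]. Theorem 1 uses a finite stochastic game, written in a similar form with agents at every site of a grid, including agents who decide by a secant slope where a jump lands. The main new step, Lemma 5, keeps a player's launch sites away from her landing sites as the mesh vanishes.

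Equilibria of finite stochastic games go back to Fink [10]. Spatial discretisation of stopping games is used in [5], and the description of Markov strategies by possibly exploding measures comes from [8].

## 2. The game and the results

Between moves, $dX=\mu(X)dt+\sigma(X)dB$, where $\mu,\sigma$ are Lipschitz and $\sigma>0$. Put $\mathcal A=\frac12\sigma^2\partial^2+\mu\partial$. Throughout, $\{i,j\}=\{1,2\}$. Write $y\succ_1x$ for $y>x$ and $y\succ_2x$ for $y<x$.

Player $i$ may move the state from $x$ to any $y\succ_ix$. She then pays $c_i+\lambda_i|y-x|$, and her opponent gains $\tilde c_j+\tilde\lambda_j|y-x|$. Her payoff is
$$J_i(x)=E_x\Big[\int_0^{\tau_\infty}e^{-\rho_it}f_i(X_t)\,dt+\sum_ke^{-\rho_i\tau_k}\Pi_i^k\Big].$$
Here $\tau_k\le\infty$ is the time of the $k$th move, $\tau_\infty=\lim\tau_k$, and $\Pi_i^k$ is her gain, or minus her cost, at that move. The $f_i$ are continuous, $\rho_i,c_i,\lambda_i>0$, and $\tilde c_i,\tilde\lambda_i\ge0$.

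Play proceeds in rounds, possibly of length zero, each ended by one move. As in [1], player 1 has priority in a tie. We also allow her to *waive* it, that is, to move only if player 2 does not move at that instant.

A **Markov strategy** consists of a closed set $S_i$, a Radon measure $\nu_i$ on $\mathbb R\setminus S_i$, and a probability kernel $\pi_i$. Player 1 also chooses a Borel set $Y\subset S_1$ on which she waives priority. In each round, player $i$ draws an independent unit exponential variable. She moves as soon as $X\in S_i$ or her *clock* $\int L_t^y\,\nu_i(dy)$ reaches that variable, where $L$ is the semimartingale local time accumulated in the round. Her target has law $\pi_i(X,\cdot)$. The strategy is **pure** if $\nu_i=0$ and the targets are deterministic.

A **deviation** is any nonanticipating way of playing that has finite expected discounted costs. It may use the whole history and private randomisation, but not the opponent's current exponential variable. A pair of Markov strategies is a **Markov perfect equilibrium** (MPE) if, from every initial state, $\tau_\infty=\infty$ a.s., all terms of the payoffs are integrable, and no deviation is profitable.

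**Theorem 1.** *Let $f_1,f_2$ be bounded, continuous and nonnegative. Suppose that*
$$c_i>\tilde c_j,\qquad\lambda_i\ge\tilde\lambda_j\qquad(i=1,2).\tag{H}$$
*Then the game has an MPE.*

Nonnegativity is a normalisation. It matters only for deviations with $\tau_\infty<\infty$, which [1] excludes. In the equilibrium we construct, player 1 waives priority only where she is indifferent.

Next let $\mathcal M_iV(x)$ be the supremum of $V(y)-c_i-\lambda_i|y-x|$ over $y\succeq_ix$. Put $\mathcal I_i=\{\mathcal M_iV_i=V_i\}$. The QVI system of [1] requires a unique maximiser $y_i(x)$ for $x\in\mathcal I_i$, and
$$\begin{aligned}
&\mathcal M_iV_i\le V_i&&\text{on }\mathbb R,\\
&V_i(x)=V_i(y_j(x))+\tilde c_i+\tilde\lambda_i|y_j(x)-x|&&\text{on }\mathcal I_j,\\
&\max\{(\mathcal A-\rho_i)V_i+f_i,\ \mathcal M_iV_i-V_i\}=0&&\text{off }\mathcal I_j\cup\partial\mathcal I_i.
\end{aligned}\tag{QVI}$$
Call a solution *regular* if each $V_i$ is continuous, has polynomial growth, is $C^1$ off $\mathcal I_j$, and is $C^2$ off $\mathcal I_j\cup\partial\mathcal I_i$ with $V_i''$ bounded near $\partial\mathcal I_i$.

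We use the verification theorem [1, Theorem 3.3], in the form given in [13, §1.2]. It says that the pure strategies $(\mathcal I_i,y_i)$ of a regular solution form a Nash equilibrium in the sense of [1], provided they are admissible. Admissibility means that the payoff terms are integrable, moves do not accumulate, and $\sup_t|X_t|$ has all moments.

With $s_1=1$ and $s_2=-1$, define the net payoffs
$$F_i=f_i+s_i\lambda_i(\mu-\rho_ix),\qquad\tilde F_i=f_i+s_i\tilde\lambda_i(\mu-\rho_ix).$$

**Theorem 2.** *Let $\mu,\sigma,1/\sigma$ be bounded and $\tilde\lambda_i<\lambda_i$. Suppose that:*

1. *$F_i$ is strictly increasing on $(-\infty,b_i]$ and strictly decreasing on $[b_i,\infty)$, with $b_1,b_2$ in either order;*
2. *$\tilde F_1$ is nondecreasing and $\tilde F_2$ is nonincreasing;*
3. *for some $\varepsilon>0$, $F_1-\varepsilon x$ is nondecreasing near $-\infty$ and $F_2+\varepsilon x$ is nonincreasing near $+\infty$.*

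*Then, for all sufficiently small $\tilde c_1,\tilde c_2\ge0$, (QVI) has a regular solution with $\mathcal I_1=(-\infty,\ell]$, $\mathcal I_2=[r,\infty)$ and constant targets $p,q\in(\ell,r)$. These strategies form a Nash equilibrium in the sense of [1].*

For example, let $X$ be Brownian motion with drift. The hypotheses hold if $f_1$ is strictly concave with $f_1'(-\infty)>\rho_1\lambda_1>f_1'(+\infty)\ge\rho_1\tilde\lambda_1$, and $x\mapsto f_2(-x)$ satisfies the same conditions with index 2.

**Theorem 3.** *There is a game satisfying the hypotheses of Theorem 1 that has no pure MPE.*

Sections 3–6 prove Theorem 1. In them we put
$$\rho=\min\rho_i,\qquad M=\sup(f_1+f_2)/\rho,\qquad\kappa=\min(c_1-\tilde c_2,\,c_2-\tilde c_1)>0.$$

## 3. A finite game of agents

For each $n$ take the grid $h\mathbb Z\cap[-n,n]$, with $h\le1/n$ and $n/h$ an integer. Choose $h$ so small that $\beta:=\frac12+h\mu/(2\sigma^2)\in[\frac14,\frac34]$ and $\rho_ih^2\le\sigma^2$ on $[-n,n]$. Define
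$$Pu(x)=\beta(x)u(x+h)+(1-\beta(x))u(x-h),\qquad\Delta u=Pu-u.$$
We usually suppress $n$. Constants in $O(\cdot)$ are uniform in $n$ and locally uniform in $x$.

Each interior site $x$ carries values $V_i(x)\in[0,M+1]$, launch probabilities $a_i(x)\in[0,1]$ and landing probabilities $t_i(x)\in[0,1]$. At $\pm n$ put $V_i=0$ and $t_i=1$. A jump travels along the grid until it lands, so its law is
$$\pi_i(x,y)=t_i(y)\prod_{z\text{ strictly between }x,y}(1-t_i(z)),\qquad y\succ_ix.$$
Jumps are therefore **memoryless**: conditionally on passing $z$, the landing law is $\pi_i(z,\cdot)$.

The values of moving, of being moved and of waiting are
$$\begin{aligned}
R_i(x)&=\max_{y\succ_ix}\{V_i(y)-c_i-\lambda_i|y-x|\},\\
G_i(x)&=\sum_y\pi_j(x,y)\big(V_i(y)+\tilde c_i+\tilde\lambda_i|y-x|\big),\\
K_i&=PV_i+h^2\sigma^{-2}(f_i-\rho_iPV_i).
\end{aligned}$$
Put $e_1=a_1$, $e_2=(1-a_1)a_2$, $e=e_1+e_2$, and $\hat V_i=e_iR_i+e_jG_i+(1-e)K_i$.

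Give each variable to a separate agent, with the following utility.

| Variable | Utility |
|---|---|
| $t_i(x)$ | $t_i(x)\big(\lambda_i-\max_{y\succ_ix}\frac{V_i(y)-V_i(x)}{\lvert y-x\rvert}\big)$ |
| $a_1(x)$ | $a_1(x)\,\big(R_1-a_2G_1-(1-a_2)K_1\big)(x)$ |
| $a_2(x)$ | $a_2(x)\,(R_2-K_2)(x)$ |
| $V_i(x)$ | $-(V_i(x)-\hat V_i(x))^2$ |

The strategy sets are compact intervals. Each utility is continuous, and is concave in its owner's variable. Such a game has a Nash equilibrium [7], and we fix one.

**Landing.** Let $T_i^n$ be the set of interior sites where $V_i\ge R_i+c_i$. At interior sites, $t_i=0$ off $T_i^n$, and $t_i=1$ where the inequality is strict. Induction from the end of the grid shows that $\pi_i(x,\cdot)$ is carried by the maximisers in $R_i(x)$. Also, for $y\in T_i^n$ and any interior $x$,
$$R_i(x)\le\max_{x\wedge y\le z\le x\vee y}V_i(z)-c_i+\lambda_i|x-y|.\tag{1}$$
Indeed, a target $z$ either lies between $x$ and $y$, or satisfies $z\succ_iy$ and hence $V_i(z)-\lambda_i|z-y|\le V_i(y)$.

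**Bounds.** Optimality of the launch agents gives
$$\hat V_1=\max\{R_1,\ a_2G_1+(1-a_2)K_1\},\qquad\hat V_2=a_1G_2+(1-a_1)\max\{R_2,K_2\}.\tag{2}$$
Since $G_i,K_i\ge0$, we have $\hat V_i\ge0$, so $V_i=\min(\hat V_i,M+1)$.

Let $W=V_1+V_2$. By (H), $R_i+G_j\le\max W-\kappa$. If $\max W>M$, then also $K_1+K_2<\max W$. This gives $W\le\hat V_1+\hat V_2<\max W$ at every interior site, which is impossible. Therefore
$$0\le V_i\le M,\qquad V_i=e_iR_i+e_jG_i+(1-e)K_i.\tag{3}$$
It follows that jumps have length at most $M/\lambda_i+h$, that $R_i$ and $G_i$ are uniformly bounded, and that $K_i=PV_i+O(h^2)$. Moreover,
$$V_i\ge a_jG_i+(1-a_j)K_i,\quad\text{with equality where }a_i<1,\tag{4}$$
$$a_1>0\Rightarrow V_1=R_1,\qquad a_2>0\Rightarrow K_2\le R_2.\tag{5}$$

For a constant $m$, convexity of the positive part turns (3) and (4) into the following pointwise statements.

- **(U)** If $m\ge R_i$, and either $m\ge G_i$ or $a_j=0$, then $\Delta(V_i-m)^+\ge-O(h^2)$.
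- **(L)** If $m\le G_i$, then $u=(m-V_i)^+$ satisfies $u\le(1-a_j)Pu+O(h^2)$.

## 4. Launch sites stay away from landing sites

Fix $x_0$ and radii $\delta_n\le1$ with $h/\delta_n\to0$. Constant radii are allowed. Let $I_n$ be the set of sites within $\delta_n$ of $x_0$, and $\epsilon I_n$ the set within $\epsilon\delta_n$. Call a sequence of nonnegative grid functions **negligible** if its sum over $\epsilon I_n$ is $O(h/\delta_n)$ for some fixed $\epsilon\in(0,1)$. Terms of size $O(h^2)$ are negligible.

**Lemma 4.** *If $u$ is uniformly bounded and $(\Delta u)^-$ is negligible, then $|\Delta u|$ is negligible, and $u$ has Lipschitz constant $O(1/\delta_n)$ on some $\epsilon I_n$.*

*Proof.* Choose weights with $\omega(x)/\omega(x-h)=\beta(x)/(1-\beta(x))=1+O(h)$, normalised so that $\omega$ and $1/\omega$ are bounded on $I_n$. Then $d(x)=\omega(x)(u(x+h)-u(x))$ satisfies
$$d(x)-d(x-h)=\omega(x)\Delta u(x)/\beta(x).$$
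Hence $d(y)\ge d(x)-O(h/\delta_n)$ for $x\le y$ in some $\epsilon I_n$.

Let $x\in\frac\epsilon2I_n$. There are of order $\delta_n/h$ sites of $\epsilon I_n$ to its right. Summing the increments of the bounded function $u$ over them gives $d(x)\le O(h/\delta_n)$. The sites to its left give $d(x)\ge-O(h/\delta_n)$. This proves the Lipschitz bound. Summing the displayed identity then shows that $(\Delta u)^+$ is negligible. ∎

Call a sequence of grid functions **flat** at $x_0$ if its oscillation on $[x_0-r_n,x_0+r_n]$ tends to zero for every sequence $r_n\to0$.

**Lemma 5.** *If $\operatorname{dist}(x_0,T_i^n)\to0$, then $V_i$ is flat at $x_0$.*

*Proof.* Suppose not. Pass to a subsequence along which the oscillation on some shrinking intervals stays bounded away from zero. We take further subsequences freely.

For $u\in\{V_1,V_2,W\}$, arrange that the maximum and minimum of $u$ within $1/k$ of $x_0$ converge for each $k$. Let $\overline u$ and $\underline u$ be the limits of these numbers as $k\to\infty$. Then $\overline V_i>\underline V_i$.

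Choose $r_n\ge h$ tending to zero so slowly that the maxima and minima on $C_n=[x_0-r_n,x_0+r_n]$ tend to $\overline u$ and $\underline u$. Put $\delta_n=\sqrt{r_n}$. The maxima and minima on $I_n$ have the same limits. Lemma 4 has two consequences for uniformly bounded $u$.

- **(F1)** If $(\Delta u)^-$ is negligible, then the oscillation of $u$ on $C_n$ tends to zero.
- **(F2)** If $u,b\ge0$, $\liminf\max_{C_n}u>0$, and $\Delta u\ge b\,Pu-(\text{a negligible term})$, then $b$ is negligible.

For (F2), note that $|\Delta u|$ is negligible and that the Lipschitz bound keeps $u$ away from zero on some $\epsilon I_n$.

By (1), for either player $k$,
$$\operatorname{dist}(x_0,T_k^n)\to0\quad\Longrightarrow\quad R_k\le\overline V_k-c_k+o(1)\ \text{ on }I_n.\tag{6}$$

*Case 1: $\operatorname{dist}(x_0,T_j^n)$ stays bounded away from zero.* Then $\pi_j(x,\cdot)$ does not depend on $x\in I_n$. So we may assume $G_i=g+o(1)$ on $I_n$ for a constant $g$.

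If $g>\underline V_i$, apply (L) with $\underline V_i<m<\min(g,\overline V_i)$. If $g\le\underline V_i$, apply (U) with $\max(\underline V_i,\overline V_i-c_i)<m<\overline V_i$, using (6). By (F1), the oscillation of $(m-V_i)^+$, respectively $(V_i-m)^+$, on $C_n$ tends to zero. This contradicts $\underline V_i<m<\overline V_i$.

*Case 2: both distances tend to zero.* We first prove the following claim.

**Claim.** For $k=1,2$ there are sets $B_k\subset I_n$ such that $a_k1_{B_k}$ is negligible and, for large $n$,
$$R_k+G_{3-k}\le\overline W-\kappa/2\quad\text{on }I_n\setminus B_k.$$

We treat $k=2$. The argument does not use priority, so $k=1$ is its mirror image.

Let $x_-$ be the left end of $I_n$, and assume $G_1(x_-)\to g$. Let $\eta(x)$ be the probability that a downward jump from $x$ leaves $I_n$. Then $\eta$ is nonincreasing and $\eta(x_-)=1$. Apply (H) to landings inside $I_n$, and memorylessness and (6) to the other landings. This gives
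$$R_2+G_1\le(1-\eta)(\overline W-\kappa)+\eta\,(g+\overline V_2-c_2)+o(1)\quad\text{on }I_n.\tag{7}$$
We have $\underline V_1+\overline V_2\le\overline W$ and $c_2\ge\kappa$. So if $g\le\underline V_1$, we can take $B_2=\emptyset$.

Suppose $g>\underline V_1$. By (7), there is $\eta_0\in(0,1)$ such that the required inequality holds wherever $\eta<\eta_0$. Let $B_2=\{\eta\ge\eta_0\}$, which is a grid interval $[x_-,z]$. Choose
$$\underline V_1<m<\underline V_1+\eta_0(g-\underline V_1).$$
Gains are nonnegative, so $G_1\ge m$ on $B_2$ for large $n$. Put $u=(m-V_1)^+$ and
$$U(x)=u(x)\quad(x\le z),\qquad U(x)=\max_{[z,x]}u\quad(x>z).$$
At interior sites of $I_n$ we have
$$\Delta U\ge a_21_{B_2}PU-O(h^2).\tag{8}$$
To check this, distinguish three situations.

- On $B_2$, it follows from (L) and $u\le U$.
- If $x>z$ and $U(x)=U(x-h)$, it follows from $U(x+h)\ge U(x)$.
- If $x>z$ and $U(x)>U(x-h)$, then $U(x)=u(x)$. By memorylessness, $G_1(x)$ is at least an average of $G_1(z)\ge m$ and the values $V_1(y)$ for $z\le y<x$. Hence $(m-G_1(x))^+\le U(x-h)<u(x)$. Now (4) forces $u(x)\le(m-K_1(x))^+\le PU(x)+O(h^2)$.

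Since $\max_{C_n}U\ge m-\underline V_1-o(1)$, (8) and (F2) prove the claim.

Now put $u=(W-\overline W+\kappa/2)^+$. By (3) and the claim,
$$u\le(1-e)Pu+O(a_11_{B_1}+a_21_{B_2})+O(h^2).$$
So $e$ is negligible, by (F2). But (3) gives $|\Delta V_i|=O(e)+O(h^2)$. Then (F1) contradicts $\overline V_i>\underline V_i$. ∎

## 5. Passage to the limit

From now on grid objects carry a superscript $n$.

**Proposition 6.** *There are closed sets $S_i,T_i$, Radon measures $\nu_i$ on $\mathbb R\setminus S_i$, and continuous functions $R_i$ and $v_i:\mathbb R\to[0,M]$. On $\mathbb R\setminus T_j$ there are also a bounded continuous function $G_i$ and a kernel $\pi_j$ with bounded jumps. They have the following properties.*

**(a)** *For $y\succ_ix$, we have $v_i(y)-c_i-\lambda_i|y-x|\le R_i(x)\le v_i(x)$. For $x\notin T_j$, the law $\pi_j(x,\cdot)$ is carried by $\{y\in T_j:y\succ_jx\}$, and*
$$\begin{aligned}R_j(x)&=\int\big(v_j(y)-c_j-\lambda_j|y-x|\big)\,\pi_j(x,dy),\\ G_i(x)&=\int\big(v_i(y)+\tilde c_i+\tilde\lambda_i|y-x|\big)\,\pi_j(x,dy).\end{aligned}$$

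**(b)** *The set $S_i\cup\operatorname{supp}\nu_i$ is disjoint from $T_i$, and $v_i=R_i$ on it.*

**(c)** *Off $S_j$, the function $v_i$ is locally a difference of convex functions, and the measure*
$$\mathfrak m_i=\tfrac12v_i''+\sigma^{-2}(\mu v_i'-\rho_iv_i+f_i)\,dx+(G_i-v_i)\,\nu_j$$
*is nonpositive. It vanishes off $S_1\cup S_2$.*

**(d)** *On $S_j$ we have $v_i\ge G_i$, with equality on $S_j\setminus S_i$.*

**(e)** *The set $D=\{x\in S_1\cap S_2:G_1<R_1,\ G_2<R_2\}$ is open.*

*Proof.* We pass to subsequences throughout. By Arzelà–Ascoli, a bounded sequence that is flat at every point has a locally uniformly convergent subsequence with continuous limit.

*Step 1: sets and measures.* Arrange that $1\wedge\operatorname{dist}(\cdot,T_i^n)$ converges locally uniformly, and let $T_i$ be the zero set of the limit.

Let $\nu_i^n$ put mass $a_i^n(x)/h$ at each site $x$. Arrange that its mass on every open interval with rational endpoints converges in $[0,\infty]$. Let $S_i$ be the closed set of points at which all such neighbourhoods have infinite limiting mass. Off $S_i$, arrange that $\nu_i^n\to\nu_i$ vaguely.

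*Step 2: rewards.* Let $x_0\in T_i$. Lemma 5, inequality (1) and the possibility of jumping one site give
$$R_i^n=V_i^n-c_i+o(1)$$
on intervals shrinking to $x_0$. Thus $R_i^n$ is flat at $x_0$. By (5), $a_i^n=0$ on a fixed neighbourhood of $x_0$ for all large $n$. This proves the disjointness in (b).

Near a point outside $T_i$, the function $R_i^n$ is affine with slope $\pm\lambda_i$ for large $n$. So $R_i^n$ is flat everywhere, and we may assume $R_i^n\to R_i$ locally uniformly.

On each compact interval disjoint from $T_j$, the law $\pi_j^n(x,\cdot)$ is independent of $x$ for large $n$, and its support is uniformly bounded. So off $T_j$ we may assume that $\pi_j^n\to\pi_j$ weakly and $G_i^n\to G_i$ locally uniformly. The limit kernel is locally constant and has the support stated in (a).

*Step 3: values.* We show that $Z_i^n=\max(V_i^n,R_i^n)$ is flat at every $x_0$.

Let $g=G_i(x_0)$ if $x_0\notin T_j$. Otherwise $a_j^n=0$ near $x_0$, and we let $g=-\infty$. Put $\gamma=\max(R_i(x_0),g)$. For each $\epsilon>0$, (U), (L) and Lemma 4 show that $(V_i^n-\gamma-\epsilon)^+$ and $(g-\epsilon-V_i^n)^+$ are uniformly Lipschitz near $x_0$. Hence $(V_i^n-\gamma)^+$ and $(g-V_i^n)^+$ are flat at $x_0$. Flatness of $Z_i^n$ now follows from the identity
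$$\max(V,R_i(x_0))=\gamma+(V-\gamma)^+-\min\{(g-V)^+,(g-R_i(x_0))^+\}.$$

Let $v_i$ be a locally uniform limit of $Z_i^n$. By (2), $V_1^n=Z_1^n\to v_1$. Also $V_2^n\to v_2$ locally uniformly on the open set
$$(\mathbb R\setminus S_1)\cup\{v_2>R_2\}.$$
On the first part this holds because $a_1^n=O(h)$, so that $V_2^n\ge R_2^n-O(h)$. By Step 2, this open set contains $T_1\cup T_2$. We can therefore pass to the limit in the formulas for $R_j^n$ and $G_i^n$, which gives the identities in (a).

For $y\succ_ix$ we have $Z_i^n(y)-c_i-\lambda_i|y-x|\le R_i^n(x)\le Z_i^n(x)$. This gives the inequalities in (a).

If $v_i(x)>R_i(x)$, then $V_i^n\to v_i$ uniformly near $x$, and (5) gives $a_i^n=0$ there. This completes (b).

*Step 4: proof of (c).* Off $S_j$, we have $\sum a_j^n=O(h)$ locally. By (4) and Lemma 4 applied to $-V_i^n$, the functions $V_i^n$ are locally uniformly Lipschitz there. They converge to $v_i$ by Step 3. Write (4) as
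$$\Delta V_i^n+h^2\sigma^{-2}(f_i-\rho_iPV_i^n)+a_j^n(G_i^n-K_i^n)\le0.$$
Multiply by $\varphi/h$, where $\varphi\ge0$ is smooth with compact support off $S_j$, and sum over the grid. Sum the second difference by parts, and use weak-* convergence of the bounded first difference quotients. In the last term, recall that $a_j^n$ vanishes near $T_j$.

The limit is $\langle\mathfrak m_i,\varphi\rangle\le0$. In particular, $v_i''$ is a measure. On compact sets disjoint from $S_1\cup S_2$ we have $a_i^n=O(h)<1$ for large $n$, so equality holds there.

*Step 5: proof of (d).* Let $x\in S_j$. Suppose $v_i(x)<G_i(x)$. Then $K_i^n\le G_i^n-\theta$ near $x$ for some $\theta>0$, and (4) gives $\Delta(-V_i^n)\ge\theta a_j^n-O(h^2)$. By Lemma 4, $\sum a_j^n=O(h)$ near $x$. This contradicts $x\in S_j$.

Next we show that
$$v_i(x)>G_i(x)\ \Longrightarrow\ \text{each neighbourhood of }x\text{ contains a site with }a_i^n=1\text{ for all large }n.\tag{9}$$
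Otherwise, along a subsequence, $a_i^n<1$ near $x$, so (4) is an equality there. Then $K_i^n\ge G_i^n+\theta$ near $x$ for some $\theta>0$. If $i=1$, or if $v_i(x)>R_i(x)$, this follows from the equality and $V_i^n\to v_i$. In the remaining case $i=2$ and $v_2(x)=R_2(x)$, and it follows because $a_2^n<1$ implies $K_2^n\ge R_2^n$.

Thus $\Delta V_i^n\ge\theta a_j^n-O(h^2)$, and Lemma 4 again contradicts $x\in S_j$. This proves (9). Its conclusion implies $x\in S_i$, so (d) follows.

*Step 6: proof of (e).* Let $x\in D$ and $\theta=R_2(x)-G_2(x)>0$. By (b), $v_2(x)=R_2(x)$. Choose an interval $N$ around $x$ such that, for large $n$, the following hold on a slightly larger interval:

- $G_1^n<R_1^n$;
- $Z_2^n$ and $R_2^n$ are within $\theta/10$ of $R_2(x)$;
- $G_2^n$ is within $\theta/10$ of $G_2(x)$.

Suppose $a_2^n(y)=1$ at some $y\in N$. Then $a_1^n(y)=1$, so $V_2^n(y)=G_2^n(y)$. Since $\beta\in[\frac14,\frac34]$, a neighbour $y'\in N$ of $y$ satisfies
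$$K_2^n(y')\le R_2(x)-\theta/4+\theta/10+O(h^2)<R_2^n(y').$$
Hence $a_2^n(y')=1$. By (9) such a site $y$ exists, so $a_1^n=a_2^n=1$ throughout $N$. Thus $N\subset S_1\cap S_2$. The strict inequalities defining $D$ persist near $x$ by continuity. ∎

## 6. Proof of Theorem 1

Player $i$ uses $(S_i,\nu_i,\pi_i)$. By (b), $\pi_i$ is defined wherever she moves, and we extend it arbitrarily elsewhere. Player 1 waives priority on
$$Y=\{x\in S_1\cap S_2:G_1=R_1,\ G_2<R_2\}.$$
Put $w_1=v_1$. Put $w_2=v_2$ off $D$ and $w_2=G_2$ on $D$. Then $0\le w_i\le v_i$. Since $D$ is disjoint from $T_1\cup T_2$, the identities in (a) also hold with $w$ in place of $v$.

So, with continuation values $w$, a prescribed move by player 1 is worth $(R_1,G_2)$, and one by player 2 is worth $(G_1,R_2)$. On $S=S_1\cup S_2$, the move that is executed is worth exactly $(w_1,w_2)$. This follows from (b) and (d):

| Set | Mover | Reason |
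|---|---|---|
| $S_1\setminus S_2$ | 1 | $v_1=R_1$ and $v_2=G_2$ |
| $(S_2\setminus S_1)\cup Y$ | 2 | $v_1=G_1$ and $v_2=R_2$ |
| $(S_1\cap S_2)\setminus(Y\cup D)$ | 1 | $v_1=R_1$ and $v_2=R_2=G_2$ |
| $D$ | 1 | $w_1=R_1$ and $w_2=G_2$ |

**One round.** Consider a round that starts at $x$ and has length $\zeta$, in which player $j$ follows her strategy. Let $\Pi_i$ be the transfer to player $i$ at its end, and let $X'$ be the new state. We claim that
$$E_x\Big[\int_0^\zeta e^{-\rho_it}f_i(X_t)\,dt+e^{-\rho_i\zeta}\big(\Pi_i+w_i(X')\big)\Big]\le w_i(x),\tag{10}$$
with equality if player $i$ also follows her strategy. The last term is zero when $\zeta=\infty$.

If $x\in S_j$, the round ends at once. By (a) and (d), it is worth at most $\max(R_i,G_i)(x)\le v_i(x)$. If $i=2$ and $x\in D$, priority makes it worth exactly $G_2(x)=w_2(x)$. This proves (10) on $S_j$.

Let $x\notin S_j$, so that $w_i(x)=v_i(x)$. Let $X$ be the diffusion before the move, $A$ the clock of player $j$, and $\xi$ the time at which it rings. Almost surely, $\xi$ does not coincide with a finite move time of player $i$ or a finite hitting time of $S_1$ or $S_2$. This is because the exponential variable is independent and has no atoms. Define
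$$N_t=\int_0^te^{-\rho_is}f_i(X_s)\,ds+e^{-\rho_it}v_i(X_t)+e^{-\rho_i\xi}(G_i-v_i)(X_\xi)1_{\{\xi\le t\}}.$$

Stop $N$ at $\zeta$ and at the exit from a compact interval around $x$ that misses $S_j$. The compensator of $1_{\{\xi\le t\}}$ is $A_{t\wedge\xi}$. By the Itô–Tanaka and occupation formulas, the drift of $N$ is
$$\int\Big(\int_0^te^{-\rho_is}\,dL_s^y\Big)\mathfrak m_i(dy).$$
By (c), the stopped process is a supermartingale. It is bounded uniformly in the interval. Expanding the interval and using continuity of $v_i$ gives $E_xN_\zeta\le v_i(x)$.

If the round ends at $\xi$, then $N_\zeta$ records its value $G_i$ exactly. Any other ending is worth at most $v_i(X_\zeta)$, by (a) and (d). This proves (10).

Now let both players follow their strategies. For $x\in S$, equality was checked in the table. For $x\notin S$, use intervals that miss $S$, so that the stopped $N$ is a martingale. If player $i$'s clock rings, then $X_\zeta\in\operatorname{supp}\nu_i$, where $R_i=v_i$. If $S$ is reached, then $X_\zeta\in\partial S$. By (e), $X_\zeta\notin D$, so the move is worth $v_i(X_\zeta)$. Equality follows.

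**Moves do not accumulate.** The measure $\mathfrak m_i$ is unchanged if $(\rho_i,f_i)$ is replaced by $(\rho,\,f_i-(\rho_i-\rho)v_i)$. So equality in (10) also holds for these data. Iterate it over $k$ rounds and add the two players' identities. The running terms contribute at most $M$ and the terminal terms at most $2M$. Each move contributes at most $-\kappa$ before discounting. Hence
$$\kappa\,E_x\sum_{l\le k}e^{-\rho\tau_l}\le3M.$$
Thus $\tau_\infty=\infty$ a.s. Since jumps are bounded, all costs and gains are integrable. Iterating the equality in (10) gives $J_i=w_i$.

**Deviations.** For a deviation by player $i$, iterate (10) and use $w_i\ge0$. Her expected payoff from the first $k$ rounds is at most $w_i(x)$. Let $k\to\infty$, applying monotone convergence separately to the running payoff, the gains and the costs. The deviation earns at most $w_i(x)$. ∎

## 7. Proof of Theorem 2

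We describe player 1's side and write $\rho=\rho_1$, $F=F_1$ and $d=\lambda_1-\tilde\lambda_1>0$. Player 2's side follows by reflection.

For $\ell<r$, $q\in[\ell,r]$ and $\alpha\ge0$, let $u$ solve
$$(\mathcal A-\rho)u+F=0\ \text{ on }[\ell,r],\qquad u'(\ell)=0,\qquad\frac{u(r)-u(q)}{r-q}=\alpha-d.\tag{11}$$
The secant slope means $u'(r)$ when $q=r$. The candidate value function is $u+\lambda_1x$.

The homogeneous solution with value 1 and slope 0 at $\ell$ has positive derivative on $(\ell,r]$. So (11) has a unique solution, and it depends continuously in $C^1$ on the parameters.

We use the following observation. Suppose $(\mathcal A-\rho)y+\phi=0$, $y'(x_1)=y'(x_2)=0$, and $y'<0$ on $(x_1,x_2)$. Then $y''(x_1)\le0\le y''(x_2)$, so
$$\phi(x_1)\ge\rho y(x_1)>\rho y(x_2)\ge\phi(x_2).\tag{12}$$
If instead $y'>0$ on $(x_1,x_2)$, then $\phi(x_1)<\phi(x_2)$.

**Step 1: the case $\alpha=0$.** The function $\tilde u(x)=u(x)+d\cdot x$ solves $(\mathcal A-\rho)\tilde u+\tilde F_1=0$. It has $\tilde u'(\ell)=d>0$ and zero secant slope over $[q,r]$. By (12) and hypothesis 2, once $\tilde u'$ is negative it stays negative up to and including $r$. The secant condition therefore forces $\tilde u'(r)\le0$ and $\tilde u(r)=\tilde u(q)\ge\tilde u(\ell)$. Hence
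$$u'(r)\le-d,\qquad u(x)-u(\ell)\ge-d\,(x-\ell)\ \text{ on }[\ell,r].\tag{13}$$

**Step 2: the target agent's problem is quasi-concave.** Let $\alpha$ be arbitrary and suppose $u'(r)<0$. If $u'$ were negative somewhere and positive later, (12) would make $F$ fall and later rise. This contradicts hypothesis 1. Also, $u$ is constant on no interval, since $F$ is not.

So $u$ increases strictly up to a unique maximiser $\hat p\in[\ell,r)$ and decreases strictly after it. The maximiser depends continuously on the parameters. Put
$$\Phi_1=u(\hat p)-u(\ell)-c_1.$$

If $\ell=b_1$, the observation above forces $\hat p=\ell$, so $\Phi_1<0$.

There is also $\delta\in(0,1)$, independent of $\alpha$, such that $\Phi_1<0$ whenever $r-\ell=\delta$, $\ell\le b_1$ and $r\ge b_2$. To see this, note that $[\ell,r]$ then lies in a fixed compact set. If $\hat p>\ell$, then $\rho u\le\rho u(\hat p)\le F(\hat p)$. So $\mathcal Au$ is bounded above by a constant. Since $u'(\ell)=0$, we get $u(\hat p)-u(\ell)=O(\delta^2)$.

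**Step 3: a distant threshold.** We show that, for all large $L$, $\Phi_1>0$ whenever $\alpha=0$, $\ell=-L$ and $r\ge b_2$.

Suppose instead that $y=u-u(\ell)\le c_1$ on $[\ell,r]$. Fix $x_*\le b_2$ such that $F-\varepsilon x$ is nondecreasing on $(-\infty,x_*]$. Put $\omega=\rho u(\ell)-F(\ell+1)$.

On $[\ell,\ell+1]$ we have $(\mathcal A-\rho)y\ge\omega$, with $y(\ell)=y'(\ell)=0$. If $\omega>0$, then $y$ is increasing there, so $\mathcal Ay\ge\omega$. Thus $y(\ell+1)$ is at least a fixed positive multiple of $\omega$. Therefore $\omega\le C_0$, with $C_0$ independent of $L,q,r$.

Use the coordinate $z=x-\ell-1\in[0,Z]$, where $Z=x_*+L-1$. On this interval,
$$(\mathcal A-\rho)y\le C_0-\varepsilon z,\qquad y\ge-d\,(z+1).$$
The second inequality is (13). Compare $y$ with
$$\psi(z)=\varepsilon z/\rho-C_1-e^{\gamma(z-z_0)}.$$
Take $\gamma>0$ small and $C_1\ge d$ large, so that $(\mathcal A-\rho)\psi\ge C_0-\varepsilon z$ for every $z_0$. Then fix $z_0>0$ with $\psi(z_0)>c_1$.

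For large $L$ we have $Z>z_0$ and $\psi\le y$ at both ends of $[0,Z]$. The maximum principle gives $y\ge\psi$ throughout. At $z_0$ this contradicts $y\le c_1$.

**Step 4: the game of four agents.** Define $u_2,\hat q,\Phi_2$ for player 2 by reflection. They depend on $(\ell,r,p)$ and on her parameter $\alpha$. Write $u_1=u$. Fix $\delta$ and $L$ that work for both players, and impose the shared constraint
$$\mathcal C=\{(\ell,r):-L\le\ell\le b_1,\ b_2\le r\le L,\ \ell+\delta\le r\}.$$
Describe $p$ and $q$ by their relative positions in $[\ell,r]$. The joint strategy set is then the compact convex set $\mathcal C\times[0,1]^2$.

By compactness, there is $\alpha_0>0$ such that the following hold for $0\le\alpha\le\alpha_0$: we have $u_1'(r)<0$ on the whole strategy set, and $\Phi_1>0$ where $\ell=-L$. We may assume the reflected statements too. Let $\Lambda$ bound $|u_1'|$ and $|u_2'|$ for all these parameters, and put $\delta_0=\min(c_1,c_2)/\Lambda$. Suppose $\tilde c_1,\tilde c_2\le\alpha_0\delta_0$, and use the parameters
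$$\alpha_1=\frac{\tilde c_1}{\max(r-q,\delta_0)},\qquad\alpha_2=\frac{\tilde c_2}{\max(p-\ell,\delta_0)}.$$

Map the relative positions of $p,q$ to those of $\hat p,\hat q$. Map $(\ell,r)$ to the projection of $(\ell+\Phi_1,\,r-\Phi_2)$ onto $\mathcal C$. Brouwer's theorem gives a fixed point.

At the fixed point, $\Phi_1\cdot(\ell'-\ell)\le0$ whenever $(\ell',r)\in\mathcal C$. If $\Phi_1>0$, then $\ell=\min(b_1,r-\delta)$, contrary to Step 2. If $\Phi_1<0$, then $\ell=-L$, contrary to the choice of $L$ and $\alpha_0$. So $\Phi_1=0$, and likewise $\Phi_2=0$.

It follows that $p,q\in(\ell,r)$ and that $p-\ell$ and $r-q$ are at least $\delta_0$. Hence $\alpha_1(r-q)=\tilde c_1$ and $\alpha_2(p-\ell)=\tilde c_2$.

**Step 5: the QVIs.** Define
$$V_1(x)=\begin{cases}u_1(\ell)+\lambda_1x,&x\le\ell,\\ u_1(x)+\lambda_1x,&\ell\le x\le r,\\ V_1(q)+\tilde c_1+\tilde\lambda_1(x-q),&x\ge r.\end{cases}$$
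By (11), $V_1$ is continuous and has the required regularity.

The function $V_1-\lambda_1x$ is constant on $(-\infty,\ell]$. It rises strictly on $[\ell,p]$, by a total of $c_1$, and falls strictly after $p$. Therefore $\mathcal M_1V_1\le V_1$, with equality exactly on $(-\infty,\ell]$, where the unique target is $p$.

Since $u_1''(\ell)\ge0$, we have $\rho u_1(\ell)\ge F(\ell)$. For $x<\ell\le b_1$ it follows that
$$(\mathcal A-\rho)V_1+f_1=F(x)-\rho u_1(\ell)\le0.$$
On $(\ell,r)$ the left side is zero. Together with the reflected statements for $V_2$, this proves (QVI).

After time zero the controlled state stays in $[\ell,r]$ and restarts from the interior points $p$ and $q$. The expected discounted number of moves is therefore finite, and the strategies are admissible. The verification theorem completes the proof. ∎

## 8. Proof of Theorem 3

Take $\mu=0$, $\sigma=\sqrt2$, $\rho_1=\rho_2=1$, $f_1=\min(1,x^+)$ and $f_2=0$. Let
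$$c_1=\tfrac35,\quad\tilde c_2=\tfrac25,\quad c_2=\tfrac15,\quad\lambda_1=\lambda_2=\tilde\lambda_2=\tfrac1{100},\quad\tilde c_1=\tilde\lambda_1=0.$$
Condition (H) holds. Suppose there is a pure MPE, with payoffs $w_1,w_2$. Never moving guarantees $w_i\ge0$, and clearly $w_1\le1$.

Suppose that from some state $z$ player 1 makes the first move at once, with target $p$. Then $w_1(p)\ge w_1(z)+\frac35\ge\frac35$. She therefore does not make an immediate first move from $p$, since that would give $w_1(p)\le\frac25$.

So player 2 can move from $p$ to $z$ and then resume her strategy. This gives
$$w_2(p)\ge w_2(p)+\tilde c_2-c_2+(\tilde\lambda_2-\lambda_2)(p-z)=w_2(p)+\tfrac15,$$
a contradiction.

Thus player 1 never moves, from any initial state. Then $w_2<0$ on $S_2$, so $S_2=\emptyset$. It follows that $S_1=\emptyset$ too. Hence
$$w_1(x)=\tfrac12\int e^{-|x-y|}f_1(y)\,dy,$$
and $w_1(4)-w_1(-3)\ge1-e^{-3}>0.95$. A move from $-3$ to $4$ costs only $0.67$, so player 1 has a profitable deviation. ∎

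## References

1. R. Aïd, M. Basei, G. Callegaro, L. Campi, T. Vargiolu. Nonzero-sum stochastic differential games with impulse controls: a verification theorem with applications. *Math. Oper. Res.* 45 (2020). arXiv:1605.00039.
2. R. Aïd, L. Ben Ajmia, M. Gaïgi, M. Mnif. Nonzero-sum stochastic impulse games with an application in competitive retail energy markets. *ESAIM: COCV* 30 (2024), 15.
3. M. Basei, H. Cao, X. Guo. Nonzero-sum stochastic games and mean-field games with impulse controls. arXiv:1901.08085.
4. S. Christensen, K. Lindensjö. General Markovian randomized equilibrium existence and construction in zero-sum Dynkin games for diffusions. arXiv:2412.09087.
5. S. Christensen, B. Schultz. On the existence of Markovian randomized equilibria in Dynkin games of war-of-attrition-type. Preprint, 2024.
6. A. Cosso. Stochastic differential games involving impulse controls and double-obstacle quasi-variational inequalities. *SIAM J. Control Optim.* 51 (2013).
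7. G. Debreu. A social equilibrium existence theorem. *Proc. Natl. Acad. Sci. USA* 38 (1952).
8. J.-P. Décamps, F. Gensbittel, T. Mariotti. Mixed Markov-perfect equilibria in the continuous-time war of attrition. arXiv:2407.04878.
9. G. Ferrari, T. Koch. On a strategic model of pollution control. *Ann. Oper. Res.* 275 (2019), 297–319.
10. A. M. Fink. Equilibrium in a stochastic $n$-person game. *J. Sci. Hiroshima Univ. Ser. A-I* 28 (1964).
11. Y. Kim, H. D. Kwon. Investment in the common good: free rider effect and the stability of mixed strategy equilibria. arXiv:2208.11217.
12. R. Martyr, J. Moriarty. Nonzero-sum optimal stopping games and generalised Nash equilibrium. arXiv:1709.01905.
13. D. Zabaljauregui. A fixed-point policy-iteration-type algorithm for symmetric nonzero-sum stochastic impulse control games. arXiv:1909.03574.
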